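\documentclass[11pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\K}{\mathbb K}
\newcommand{\bs}{\boldsymbol}

\title{\bf A short existence proof for first order quasivariational
inequalities with gradient constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Rodrigues and Santos on the existence of
solutions to a first order quasilinear equation under a gradient constraint
$|\nabla u|\le G(x,u)$, with $G$ positive and merely continuous in $u$. Time is
discretized, and each step is a translation followed by a projection. A
truncation placed inside Schauder's fixed point theorem gives the projection
together with the $L^1$ estimate of the time derivative. No viscosity,
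penalization or regularization of the data is used. The proof also applies to
equations in nonconservative form with continuous coefficients.
\end{abstract}

\section{Introduction}

Consider, in a bounded open set $\Omega\subset\R^N$ and for $0<t<T$, the scalar
equation
\begin{equation}\label{eq}
\partial_tu-\nabla\cdot\bs\Phi(u)=f(u),
\end{equation}
with $u=0$ on $\partial\Omega$ and $u(0)=u_0$, subject to the constraint
\begin{equation}\label{con}
|\nabla u|\le G(x,u).
\end{equation}
Thresholds of this kind describe the critical slope of a sandpile and the
critical current of a type-II superconductor (see the survey \cite{RS19}).
Equation \eqref{eq} is expected to hold only where \eqref{con} is strict. Since
the set of admissible functions depends on the solution, the problem is
formulated as a quasivariational inequality.

Rodrigues and Santos \cite{RS12}, building on their parabolic result
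\cite{RS00}, proved that this inequality has a continuous solution whose time
derivative is a bounded measure at almost every time. The main difficulty is the
bound on $\partial_tu$. They regularize $G$ and $u_0$, add a viscosity and an
exponential penalty, and solve the resulting equation by the classical
quasilinear parabolic theory. They then differentiate that equation in time,
estimate the penalty and the gradient, and pass to two successive limits.

We know of no other proof of the theorem in this generality. Barrett and
Prigozhin \cite{BP10} treated a superconductivity model in strictly star-shaped
plane domains by finite elements. Hinterm\"uller, Rautenberg and Strogies
\cite{HRS19} used a time discretization to obtain solutions nondecreasing in
time, for monotone data. Penalization and regularization remain the basis of
\cite{MRS20} and \cite{RS26}, which concern vector problems with nonlocal
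thresholds.

Here we prove the theorem by an elementary time discretization. At each step a
state $w$ satisfying \eqref{con} is first transported to a function $g$, without
regard to the constraint. The new state $u$ must be the $L^2$ projection of $g$
onto the convex set determined by $u$ itself. Our main observation is that $u$
can be chosen so that
\begin{equation*}
\|u-w\|_{L^1(\Omega)}\le\|g-w\|_{L^1(\Omega)}.
\end{equation*}
As $g-w$ is of the order of the time step, this is the required bound on the
time derivative. The maximum principle is immediate for this scheme, and a
single passage to the limit in the time step concludes the proof.

Several ingredients are borrowed. The implicit projection step is the version of
Moreau's catching-up algorithm \cite{M77} used by Kunze and Monteiro Marques
\cite{KM98}, whose convex sets depend on the state in a Lipschitz way with
constant less than one. Translation along characteristics goes back to
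\cite{CIR52}, and alternating transport with projection is familiar for density
constraints \cite{MS16}. Schauder's theorem was applied to stationary gradient
constraints in \cite{KR00}, and we rescale test functions as in
\cite{RS12,MRS20}. Testing with truncated differences is the usual way to obtain
$L^1$ estimates \cite{BC91}, and it appears in \cite{RS12} in the uniqueness
proof for $G=G(x)$. The new point is to put the truncation inside the fixed point
map, which makes this test function admissible when $G$ depends on $u$.

The results are stated in Section 2. Section 3 constructs and estimates the
discrete solutions, and Section 4 passes to the limit. The further results of
\cite{RS12}, on uniqueness and on the asymptotic behaviour, are not considered.

\section{Assumptions and main results}

Throughout, $\Omega\subset\R^N$ is open and bounded with Lipschitz boundary,
$Q=\Omega\times(0,T)$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write
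$C_0(\bar\Omega)$ for the continuous functions vanishing on $\partial\Omega$,
always extended by zero to $\R^N$, and $B_R$ for its closed ball of radius $R$
centred at $0$. Its dual is the space $M(\Omega)$ of bounded measures, with
pairing $\langle\cdot,\cdot\rangle$. As usual, functions of time with values in
$M(\Omega)$ or $W^{1,\infty}_0(\Omega)$ are measurable in the weak-$*$ sense. For
a positive $\varphi\in L^\infty(\Omega)$, let
\begin{equation*}
\K_\varphi=\big\{v\in H^1_0(\Omega):|\nabla v|\le\varphi\text{ a.e. in }\Omega\big\}.
\end{equation*}

The hypotheses of \cite{RS12} on $\bs\Phi=\bs\Phi(x,t,u)$, $f=f(x,t,u)$,
$G=G(x,u)$ and $u_0$ are
\begin{gather}
\bs\Phi\in W^{2,\infty}\big(Q\times(-R,R)\big)^N,\quad
f\in W^{1,\infty}\big(Q\times(-R,R)\big)\quad\text{for all }R>0,\label{h1}\\
\big|(\nabla\cdot\bs\Phi)(x,t,u)+f(x,t,u)\big|\le c_1|u|+c_2,\label{h2}\\
G\in C\big(\R;L^\infty(\Omega)\big),\qquad G\ge\lambda>0,\label{h3}\\
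u_0\in\K_{G(u_0)}\cap C_0(\bar\Omega).\label{h4}
\end{gather}
In \eqref{h2} the divergence is taken at fixed $u$. We use the representative of
$G$ that is continuous in $u$ (restrict to rational $u$, discard a null set of
$x$, and extend by continuity), and we write $G(y)$ for $G(\cdot,y(\cdot))$.
Thus \eqref{h3} makes $y\mapsto G(y)$ bounded and uniformly continuous from each
$B_R$ into $L^\infty(\Omega)$. We denote its bound on $B_R$ by $L_R$.

\begin{thm}[\mbox{\cite[Theorem 2.1]{RS12}}]\label{main}
Assume \eqref{h1}--\eqref{h4}. There is a function
\begin{equation}\label{reg}
u\in L^\infty\big(0,T;W^{1,\infty}_0(\Omega)\big)\cap C(\bar Q),\qquad
\partial_tu\in L^\infty\big(0,T;M(\Omega)\big),\qquad u(0)=u_0,
\end{equation}
such that, for a.e. $t\in(0,T)$, $u(t)\in\K_{G(u(t))}$ and, for all
$v\in\K_{G(u(t))}$,
\begin{equation}\label{qvi}
\langle\partial_tu(t),v-u(t)\rangle+\int_\Omega\bs\Phi(u(t))\cdot\nabla(v-u(t))
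\ge\int_\Omega f(u(t))\,(v-u(t)).
\end{equation}
\end{thm}

The proof uses neither the divergence structure nor the differentiability of the
coefficients, so we present it in the following more general form.

\begin{thm}\label{gen}
Assume \eqref{h3} and \eqref{h4}. Let $\bs b:\bar Q\times\R\to\R^N$ and
$a:\bar Q\times\R\to\R$ be continuous, with $|a(x,t,u)|\le c_1|u|+c_2$. There is
a function $u$ satisfying \eqref{reg}, with $u(t)\in\K_{G(u(t))}$ for all $t$,
such that, for a.e. $t\in(0,T)$ and all $v\in\K_{G(u(t))}$,
\begin{equation}\label{qvi2}
\langle\partial_tu(t),v-u(t)\rangle\ge\int_\Omega F(t)\,(v-u(t)),
\qquad\text{where }F=\bs b(u)\cdot\nabla u+a(u).
\end{equation}
\end{thm}

The key is the following result on a single step.

\begin{prop}\label{step}
Assume \eqref{h3}. Let $w\in C_0(\bar\Omega)$ satisfy $w\in\K_{G(w)}$, and let
$g\in L^\infty(\Omega)$. There is $u\in C_0(\bar\Omega)$ such that
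\begin{gather}
u\in\K_{G(u)},\qquad\int_\Omega(u-g)(v-u)\ge0\quad\forall v\in\K_{G(u)},\label{s1}\\
\|u\|_\infty\le\|g\|_\infty,\qquad\|u-w\|_1\le\|g-w\|_1.\label{s2}
\end{gather}
\end{prop}

We shall use Schauder's theorem: a continuous map of a nonempty closed convex
subset of a Banach space into itself, with relatively compact image, has a fixed
point \cite[Corollary 11.2]{GT}. We also use the truncation
$\tau_r(s)=\max\{-r,\min\{s,r\}\}$. If $y\in H^1_0(\Omega)$, then
$\tau_r(y)\in H^1_0(\Omega)$, and its gradient equals $\nabla y$ a.e. in
$\{|y|\le r\}$ and $0$ a.e. elsewhere \cite[Section 7.4]{GT}.

\section{The discrete problem and its {\em a priori} estimates}

We begin with three simple properties of the convex sets.

\begin{itemize}
\item[(K1)] If $\varphi\le L$, the elements of $\K_\varphi$, extended by zero, are
$L$-Lipschitz in $\R^N$. The set $\K_\varphi$ is convex, closed and bounded in
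$H^1_0(\Omega)$, hence closed in $L^2(\Omega)$. By the Ascoli--Arzel\`a theorem
it is compact in $C_0(\bar\Omega)$.

\item[(K2)] Given $R$ and $0<\theta<1$, there is $\delta>0$ such that
\begin{equation*}
\theta\,\K_{G(y)}\subset\K_{G(z)}\qquad
\text{whenever }y,z\in B_R\text{ and }\|y-z\|_\infty\le\delta.
\end{equation*}
Indeed, for small $\delta$ we have $\theta G(y)\le G(y)-(1-\theta)\lambda\le G(z)$.

\item[(K3)] If $z_n\to z$ and $p_n\to p$ in $C_0(\bar\Omega)$, with
$p_n\in\K_{G(z_n)}$, then $p\in\K_{G(z)}$. Indeed, by (K2),
$\theta p_n\in\K_{G(z)}$ for large $n$, so $\theta p\in\K_{G(z)}$ for every
$0<\theta<1$.
\end{itemize}

\noindent{\em Proof of Proposition \ref{step}.}

\noindent Let $R=\max\{\|g\|_\infty,\|w\|_\infty\}$. For $z\in B_R$, let $P(z)$ be
the projection of $g$ onto $\K_{G(z)}$ in $L^2(\Omega)$. It is characterized by
\begin{equation}\label{proj}
P(z)\in\K_{G(z)},\qquad\int_\Omega(P(z)-g)(v-P(z))\ge0\quad\forall v\in\K_{G(z)},
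\end{equation}
so \eqref{s1} means $u=P(u)$. With $r=\|g\|_\infty$, the function $\tau_r(P(z))$
belongs to $\K_{G(z)}$ and is pointwise at least as close to $g$ as $P(z)$. The
two therefore coincide, and
\begin{equation}\label{max}
\|P(z)\|_\infty\le\|g\|_\infty.
\end{equation}

The map $P:B_R\to B_R$ takes values in the compact set $\K_{L_R}$, and it is
continuous. To see this, let $z_n\to z$ and let $p$ be the uniform limit of a
subsequence of $P(z_n)$. By (K3), $p\in\K_{G(z)}$. By (K2), for
$v\in\K_{G(z)}$ and $0<\theta<1$ we have $\|P(z_n)-g\|_2\le\|\theta v-g\|_2$ for
large $n$. Letting $n\to\infty$ and then $\theta\to1$ gives $p=P(z)$.

Now fix $\eps>0$ and consider the map
\begin{equation*}
z\longmapsto P(z)-\tau_\eps\big(P(z)-w\big).
\end{equation*}
Its value lies pointwise between $P(z)$ and $w$, so it sends $B_R$ into itself.
Like $P$, it is continuous with relatively compact image. By Schauder's theorem
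there is $z_\eps\in B_R$ such that
\begin{equation*}
z_\eps=p_\eps-\tau_\eps(p_\eps-w),\qquad p_\eps=P(z_\eps).
\end{equation*}
We claim that $z_\eps\in\K_{G(z_\eps)}$. Clearly $z_\eps\in H^1_0(\Omega)$, and
a.e. in $\Omega$ one of the following holds:
\begin{itemize}
\item $|p_\eps-w|>\eps$, and then $|\nabla z_\eps|=|\nabla p_\eps|\le G(z_\eps)$;
\item $|p_\eps-w|\le\eps$, and then $z_\eps=w$ and
$|\nabla z_\eps|=|\nabla w|\le G(w)=G(z_\eps)$.
\end{itemize}
We may thus take $v=z=z_\eps$ in \eqref{proj}, which gives
$\int_\Omega(p_\eps-g)\,\tau_\eps(p_\eps-w)\le0$. Since
$s\,\tau_\eps(s)\ge\eps(|s|-\eps)$ for all $s\in\R$,
\begin{equation*}
\eps\int_\Omega\big(|p_\eps-w|-\eps\big)
\le\int_\Omega(p_\eps-w)\,\tau_\eps(p_\eps-w)
\le\int_\Omega(g-w)\,\tau_\eps(p_\eps-w)\le\eps\|g-w\|_1.
\end{equation*}
Hence $\|p_\eps-w\|_1\le\|g-w\|_1+\eps|\Omega|$.

Along a sequence $\eps\to0$, $p_\eps$ converges uniformly to some $u\in B_R$. So
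does $z_\eps$, because $|z_\eps-p_\eps|\le\eps$. The continuity of $P$ gives
$u=P(u)$, and \eqref{s2} follows from \eqref{max} and the last inequality.
\hfill$\square$

\begin{rem}\rm
For an arbitrary fixed point $u$ of $P$, the function $u-\tau_\eps(u-w)$ need not
be an admissible test function. In $\{|u-w|\le\eps\}$ its gradient is bounded by
$G(w)$ rather than by $G(u)$. The modified map makes the two thresholds agree on
this set, which is why continuity of $G$ in $u$ suffices.
\end{rem}

From now on the assumptions are those of Theorem \ref{gen}. Let $h=T/n$,
$t_k=kh$ and $u^0=u_0$. Given $u^k\in\K_{G(u^k)}\cap C_0(\bar\Omega)$, $k<n$, set
\begin{equation*}
g^k(x)=u^k\Big(x+h\,\bs b\big(x,t_k,u^k(x)\big)\Big)+h\,a\big(x,t_k,u^k(x)\big),
\qquad x\in\Omega,
\end{equation*}
and let $u^{k+1}$ be given by Proposition \ref{step} with $w=u^k$ and $g=g^k$.
Let $u_h$ be the continuous function, affine in $t$ on each $[t_k,t_{k+1}]$, with
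$u_h(t_k)=u^k$, and put $F_h(t)=(g^k-u^k)/h$ for $t_k\le t<t_{k+1}$. Then
\eqref{s1} reads, for $t_k<t<t_{k+1}$,
\begin{equation}\label{disc}
\int_\Omega\big(\partial_tu_h(t)-F_h(t)\big)\big(v-u^{k+1}\big)\ge0
\qquad\forall v\in\K_{G(u^{k+1})}.
\end{equation}

\begin{prop}\label{est}
Let $\alpha=\frac1{N+1}$. There are constants $R_0$, $L$, $C_1$, $C_2$,
independent of $h$, such that
\begin{gather}
u_h(t)\in B_{R_0}\cap\K_L\quad\text{for all }t\in[0,T],\label{e1}\\
\|F_h(t)\|_1\le C_1,\quad\|\partial_tu_h(t)\|_1\le C_1
\quad\text{for a.e. }t\in(0,T),\label{e2}\\
\|u_h(t)-u_h(s)\|_\infty\le C_2|t-s|^\alpha\quad\text{for all }s,t\in[0,T].\label{e3}
\end{gather}
\end{prop}

\noindent{\em Proof.}
By \eqref{s2},
$\|u^{k+1}\|_\infty\le\|g^k\|_\infty\le(1+c_1h)\|u^k\|_\infty+c_2h$, so
\begin{equation*}
\|u^k\|_\infty\le R_0:=e^{c_1T}\big(\|u_0\|_\infty+c_2T\big).
\end{equation*}
Then $u^k\in\K_{G(u^k)}\subset\K_L$ with $L=L_{R_0}$, and \eqref{e1} follows by
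convexity.

Since $u^k$ is $L$-Lipschitz in $\R^N$, we have $|F_h|\le A$, where $A$ is the
maximum of $L|\bs b|+|a|$ on $\bar Q\times[-R_0,R_0]$. By \eqref{s2},
$\|\partial_tu_h(t)\|_1\le\|F_h(t)\|_1$. This proves \eqref{e2} with
$C_1=A|\Omega|$.

Finally, $y=u_h(t)-u_h(s)$ is $2L$-Lipschitz in $\R^N$, so
$|y|\ge\frac12\|y\|_\infty$ on a ball of radius $\|y\|_\infty/(4L)$. Therefore
$\|y\|_\infty^{N+1}\le C(N,L)\|y\|_1\le C(N,L)\,C_1|t-s|$, which is \eqref{e3}.
\hfill$\square$

\section{Existence of solutions by letting $h\to0$}

\noindent{\em Proof of Theorem \ref{gen}.}

\noindent{\em Step 1: compactness.}
By \eqref{e1}, \eqref{e3} and the Ascoli--Arzel\`a theorem, $u_h\to u$ uniformly
in $\bar Q$ along a sequence $h\to0$. The limit satisfies $u(0)=u_0$,
\eqref{e1}, \eqref{e3} and $\|u(t)-u(s)\|_1\le C_1|t-s|$. Setting
$\eta_h=\|u_h-u\|_{C(\bar Q)}+C_2h^\alpha$, we have $\eta_h\to0$ and
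\begin{equation}\label{eta}
\|u^k-u(t)\|_\infty\le\eta_h\qquad\text{whenever }|t-t_k|\le h.
\end{equation}
Hence (K3) gives $u(t)\in\K_{G(u(t))}$ for every $t$.

\medskip
\noindent{\em Step 2: $F_h\rightharpoonup F$ weakly-$*$ in $L^\infty(Q)$.}
Let $\bar u_h(t)=u^k$ for $t_k\le t<t_{k+1}$, so that $\bar u_h\to u$ uniformly.
For a bounded measurable field $\bs\beta:Q\to\R^N$, define
\begin{equation*}
(D_h\bs\beta)(x,t)=\frac{\bar u_h\big(x+h\bs\beta(x,t),t\big)-\bar u_h(x,t)}h,
\end{equation*}
and note that
\begin{equation}\label{lip}
|D_h\bs\beta|\le L|\bs\beta|,\qquad
|D_h\bs\beta-D_h\bs\beta'|\le L|\bs\beta-\bs\beta'|.
\end{equation}
If $\bs\beta$ is constant, moving the difference quotient onto a test function
shows that $D_h\bs\beta\to\bs\beta\cdot\nabla u$ in distributions, and hence
weakly-$*$ in $L^\infty(Q)$. Multiplying by characteristic functions and adding,
we get the same convergence when $\bs\beta$ takes finitely many values. By
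\eqref{lip} and uniform approximation, it holds for every bounded measurable
$\bs\beta$.

Now $F_h=D_h\bs b_h+a_h$, where $\bs b_h$ and $a_h$ are the values of $\bs b$ and
$a$ at $(x,t_k,u^k(x))$ for $t_k\le t<t_{k+1}$. Since $\bs b_h\to\bs b(u)$ and
$a_h\to a(u)$ uniformly, \eqref{lip} yields
$F_h\rightharpoonup\bs b(u)\cdot\nabla u+a(u)=F$.

\medskip
\noindent{\em Step 3: the time derivative.}
For $\varphi\in C_0(\bar\Omega)$, the functions
\begin{equation*}
t\longmapsto\int_\Omega u(t)\,\varphi\qquad\text{and}\qquad
t\longmapsto\int_0^t\!\!\int_\Omega F\varphi
\end{equation*}
are Lipschitz with constant $C_1\|\varphi\|_\infty$. Apply Lebesgue's
differentiation theorem for $\varphi$ in a countable dense set, and use this bound
to pass to all $\varphi$. We obtain a set $E\subset(0,T)$ of full measure such
that, for $s\in E$ and all $\varphi\in C_0(\bar\Omega)$, both functions are
differentiable at $s$, the second with derivative $\int_\Omega F(s)\varphi$.

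The derivative of the first is linear in $\varphi$ and bounded by
$C_1\|\varphi\|_\infty$. It therefore defines an element of $M(\Omega)$ of norm
at most $C_1$, weakly-$*$ measurable in $s$. As a Lipschitz function is the
integral of its derivative, this element is the distributional derivative
$\partial_tu(s)$. This proves \eqref{reg}.

\medskip
\noindent{\em Step 4: the inequality.}
Fix $s\in E$, $v\in\K_{G(u(s))}$ and $0<\theta<1$, and let $\delta$ be given by
(K2) with $R=R_0$. Take $t\in(s,T)$ so close to $s$, and then $h$ so small, that
\begin{equation*}
\rho:=C_2(t-s)^\alpha+\eta_h\le\delta.
\end{equation*}
If $\sigma\in(s,t)\cap(t_k,t_{k+1})$, then $\|u^{k+1}-u(s)\|_\infty\le\rho$ by
\eqref{eta} and by \eqref{e3} for $u$. So $\theta v\in\K_{G(u^{k+1})}$, and
\eqref{disc} and \eqref{e2} give
\begin{equation*}
\int_\Omega(\partial_tu_h-F_h)(\sigma)\,\big(\theta v-u(s)\big)
\ge\int_\Omega(\partial_tu_h-F_h)(\sigma)\,\big(u^{k+1}-u(s)\big)\ge-2C_1\rho.
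\end{equation*}
Averaging over $\sigma\in(s,t)$ and letting $h\to0$, we obtain
\begin{equation*}
\int_\Omega\Big(\frac{u(t)-u(s)}{t-s}-\frac1{t-s}\int_s^tF(\sigma)\,d\sigma\Big)
\big(\theta v-u(s)\big)\ge-2C_1C_2(t-s)^\alpha.
\end{equation*}
Let $t\downarrow s$, using Step 3 with $\varphi=\theta v-u(s)$, and then let
$\theta\to1$. This gives \eqref{qvi2} at time $s$. The set $E$ does not depend on
$v$, so the proof is complete.
\hfill$\square$

\bigskip
\noindent{\em Proof of Theorem \ref{main}.}

\noindent By \eqref{h1}, the functions $\bs b=\partial_u\bs\Phi$ and
$a=\nabla\cdot\bs\Phi+f$ are continuous in $\bar Q\times\R$, and \eqref{h2} is
the growth condition on $a$. Let $u$ be given by Theorem \ref{gen}. By the chain
rule, the divergence of $x\mapsto\bs\Phi(x,t,u(x,t))$ is $F(t)-f(u(t))$.
Integrating by parts against $v-u(t)\in H^1_0(\Omega)$ turns \eqref{qvi2} into
\eqref{qvi}.
\hfill$\square$

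\begin{thebibliography}{99}
\small

\bibitem{BP10} J.~W. Barrett and L. Prigozhin, A quasi-variational inequality
problem in superconductivity, {\em Math. Models Methods Appl. Sci.} 20 (2010),
679--706.

\bibitem{BC91} Ph. B\'enilan and M.~G. Crandall, Completely accretive operators,
in {\em Semigroup Theory and Evolution Equations}, Dekker, New York, 1991, 41--75.

\bibitem{CIR52} R. Courant, E. Isaacson and M. Rees, On the solution of nonlinear
hyperbolic differential equations by finite differences, {\em Comm. Pure Appl.
Math.} 5 (1952), 243--255.

\bibitem{GT} D. Gilbarg and N.~S. Trudinger, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HRS19} M. Hinterm\"uller, C.~N. Rautenberg and N. Strogies, Dissipative
and non-dissipative evolutionary quasi-variational inequalities with gradient
constraints, {\em Set-Valued Var. Anal.} 27 (2019), 433--468.

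\bibitem{KM98} M. Kunze and M.~D.~P. Monteiro Marques, On parabolic
quasi-variational inequalities and state-dependent sweeping processes,
{\em Topol. Methods Nonlinear Anal.} 12 (1998), 179--191.

\bibitem{KR00} M. Kunze and J.~F. Rodrigues, An elliptic quasi-variational
inequality with gradient constraints and some of its applications, {\em Math.
Methods Appl. Sci.} 23 (2000), 897--908.

\bibitem{MS16} A.~R. M\'esz\'aros and F. Santambrogio, Advection-diffusion
equations with density constraints, {\em Anal. PDE} 9 (2016), 615--644.

\bibitem{MRS20} F. Miranda, J.~F. Rodrigues and L. Santos, Evolutionary
quasi-variational and variational inequalities with constraints on the
derivatives, {\em Adv. Nonlinear Anal.} 9 (2020), 250--277.

\bibitem{M77} J.~J. Moreau, Evolution problem associated with a moving convex set
in a Hilbert space, {\em J. Differential Equations} 26 (1977), 347--374.

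\bibitem{RS00} J.~F. Rodrigues and L. Santos, A parabolic quasi-variational
inequality arising in a superconductivity model, {\em Ann. Scuola Norm. Sup. Pisa
Cl. Sci.} (4) 29 (2000), 153--169.

\bibitem{RS12} J.~F. Rodrigues and L. Santos, Quasivariational solutions for first
order quasilinear equations with gradient constraint, {\em Arch. Ration. Mech.
Anal.} 205 (2012), 493--514; arXiv:1201.6132.

\bibitem{RS19} J.~F. Rodrigues and L. Santos, Variational and quasi-variational
inequalities with gradient type constraints, arXiv:1809.02059.

\bibitem{RS26} J.~F. Rodrigues and L. Santos, Variational and quasi-variational
solutions to thick flows, arXiv:2601.15206.

\end{thebibliography}

\end{document}
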